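\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\T}{\mathbb T}
\newcommand{\C}{\mathbb C}
\newcommand{\dist}{\operatorname{dist}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}{Remark}[section]
\numberwithin{equation}{section}

\begin{document}
\title[Eigenvalue statistics of quasi-periodic operators]{Eigenvalue Statistics and Failure of the Poisson Law for Localized Quasi-periodic Schr\"odinger Operators on $\Z^d$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the local eigenvalue statistics of one-phase quasi-periodic Schr\"odinger operators on $\Z^d$ in the regime of Anderson localization, for every $d$ and every Lipschitz potential. Near a typical energy, the rescaled Dirichlet eigenvalues are asymptotic to a finite union of dilated Kronecker sets, and they do not converge to a Poisson process. For the almost Mathieu operator and for even $C^2$-cosine like potentials, the unfolded level spacings are asymptotically distributed as the gaps between the points $\pm(\theta+n\cdot\omega)$. When the frequency is random, they obey a limit law that depends only on $d$. The limit process has the Poisson pair correlation, but its spacings have a power-law tail.
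\end{abstract}

\maketitle

\section{Introduction and main results}

The subject of this paper is the fine distribution of the eigenvalues of the quasi-periodic (QP) operator
\begin{equation}\label{model}
(H(\theta)\psi)(x)=\varepsilon\sum_{\|y-x\|_1=1}\psi(y)+v(\theta+x\cdot\omega)\psi(x),\qquad x\in\Z^d .
\end{equation}
Throughout, $\varepsilon\in\R$, $\theta\in\T=\R/\Z$, the function $v:\T\to\R$ is Lipschitz and non-constant, and $1,\omega_1,\dots,\omega_d$ are rationally independent. We write $|x|=\max_i|x_i|$ and $\|t\|_\T=\dist(t,\Z)$. Let
$$\Lambda_L=\{x\in\Z^d:\ |x|\le L\},\qquad M=\#\Lambda_L=(2L+1)^d,$$
and let $\lambda_1\le\dots\le\lambda_M$ be the eigenvalues of the restriction $H_{\Lambda_L}(\theta)$. The \emph{local eigenvalue process} at the energy $E$ is the point measure
$$\xi_L^{\theta,E}=\sum_{j=1}^M\delta_{M(\lambda_j-E)}.$$
We say that $H$ is \emph{localized} in an interval $I$ if, for a.e.\ $\theta$, the range of $\chi_I(H(\theta))$ has an orthonormal basis of exponentially decaying eigenfunctions. We have three aims.
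\begin{itemize}
\item To describe $\xi_L^{\theta,E}$ as $L\to\infty$, assuming only that $H$ is localized.
\item To decide whether the Poisson law of random operators holds for \eqref{model}. It does not, whatever the dimension, the potential and the frequency.
\item To identify the law that replaces it for cosine like potentials.
\end{itemize}

For random operators, localization and Poisson statistics go together. This was proved by Molchanov \cite{Mol81} on the line and by Minami \cite{Min96} on $\Z^d$. Germinet and Klopp \cite{GK14} went on to obtain the exponential law of the level spacings. These proofs use the independence of distant boxes and a bound on the probability of finding two close eigenvalues.

For QP operators, localization is by now known in considerable generality. In one dimension it goes back to Sinai \cite{Sin87} and Fr\"ohlich--Spencer--Wittwer \cite{FSW90}, and Jitomirskaya \cite{Jit99} proved it for the supercritical almost Mathieu operator. On $\Z^d$, with Diophantine $\omega$ and small $\varepsilon$, Cao, Shi and Zhang established it for $C^2$-cosine like potentials \cite{CSZ23,CSZ24} and recently for all non-constant analytic potentials \cite{CSZ26}.

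Much less is known about the statistics. Avila--Last--Simon \cite{ALS10} proved clock spacing in the absolutely continuous spectrum for $d=1$. Goldstein--Schlag \cite{GS08} and Binder--Voda \cite{BV14} gave lower bounds on the separation of eigenvalues when $d=1$ and the Lyapunov exponent is positive. Chulaevsky \cite{Chu22} proved Minami type estimates for QP potentials that depend on infinitely many auxiliary parameters. For the almost Mathieu operator, Aubry duality labels the infinite volume eigenvalues by the orbit of the phase (cf.\ \cite{JK16}), and the level statistics have been studied numerically (cf.\ \cite{MF86,TIY04}). We know of no earlier theorem that identifies the finite volume statistics in the localized regime for a given continuous $v$.

\subsection{Main results}
Denote by $\nu$ the density of states measure and by $\mathcal N$ the integrated density of states (IDS):
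$$\nu(B)=\int_\T\langle\delta_0,\chi_B(H(\theta))\delta_0\rangle\,d\theta,\qquad \mathcal N(E)=\nu((-\infty,E]).$$
Locally finite point measures on $\R$ carry the vague topology. We metrize it by
$$\dist(\mu,\mu')=\sum_k2^{-k}\min(1,|\mu(f_k)-\mu'(f_k)|)$$
with a suitable sequence $f_k\in C_c(\R)$. The words ``a.e.''\ and ``in measure'' refer to Lebesgue measure.

\subsubsection{The lattice structure of the eigenvalues}
Let $\mathcal O(\theta)=\{\theta+n\cdot\omega:\ n\in\Z^d\}\subset\T$ be the orbit of $\theta$. Let $\Theta_E$ be the set of phases $\theta$ for which $H(\theta)$ has an exponentially decaying eigenfunction with eigenvalue $E$. It is a union of orbits.

\begin{thm}\label{thm1}
Let $H$ be localized in a bounded interval $I$. For a.e.\ $E\in I$ there are an integer $r\ge0$ and triples
$$(\theta_i,a_i,m_i)\in\T\times(\R\setminus\{0\})\times\N,\qquad 1\le i\le r,$$
depending measurably on $E$, with the following properties.
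\begin{itemize}
\item[\textbf{(a)}] $\Theta_E$ is the disjoint union of $\mathcal O(\theta_1),\dots,\mathcal O(\theta_r)$, and $\dim\ker(H(\theta_i)-E)=m_i$.
\item[\textbf{(b)}] $\mathcal N'(E)=\sum_{i=1}^r m_i/|a_i|$.
\item[\textbf{(c)}] Define
\begin{equation}\label{eta}
\eta_L^{\theta,E}=\sum_{i=1}^rm_i\sum_{n\in\Lambda_L}\sum_{p\in\Z}\delta_{Ma_i(\theta+n\cdot\omega+p-\theta_i)}.
\end{equation}
For a.e.\ $\theta$, the function $E\mapsto\dist(\xi_L^{\theta,E},\eta_L^{\theta,E})$ tends to $0$ in measure on $I$ as $L\to\infty$.
\end{itemize}
\end{thm}

\begin{rem}
No Diophantine condition, smallness of $\varepsilon$ or simplicity of the spectrum is assumed. The theorem concerns Lebesgue typical energies, so it says nothing about a possible singular part of $\nu$. There is no such part in the setting of Theorem \ref{thm3} below, nor for trigonometric polynomials $v$ with Diophantine $\omega$ and small $\varepsilon$ \cite{WXYZ23}.
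\end{rem}

\subsubsection{Failure of the Poisson law}
We say that a point measure $\mu$ contains a \emph{$k$-term progression} if $\mu\ge\sum_{j=0}^{k-1}\delta_{t+j\tau}$ for some $t,\tau\in\R$. The case $\tau=0$ is allowed and means a point of multiplicity at least $k$.

\begin{thm}\label{thm2}
Let $H$ be localized in a bounded interval $I$, let $\theta$ be uniformly distributed on $\T$, and let $L_j\to\infty$ be any sequence. Then the following holds for a.e.\ $E\in I$. If $\xi_{L_j}^{\theta,E}$ converges in law to a point process $\xi$ that is not almost surely empty, then for every $k\ge3$ the process $\xi$ contains a $k$-term progression with positive probability. In particular, $\xi_{L_j}^{\theta,E}$ does not converge to a Poisson process of positive intensity.
\end{thm}

\begin{rem}
The theorem excludes every nonempty limit whose third factorial moment measure is absolutely continuous, and so also the bulk limits of the Gaussian ensembles. By \cite{CSZ26}, it applies on $\Z^d$ to every non-constant analytic $v$, every Diophantine $\omega$ and all small $\varepsilon>0$. It is essential for our proof that the phase is one-dimensional. We make no claim about potentials on $\T^b$ with $b\ge2$.
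\end{rem}

\subsubsection{Level spacings for cosine like potentials}
We consider two cases.
\begin{itemize}
\item[\textbf{(I)}] $v(\theta)=2\cos2\pi\theta$, and $H$ is localized in an interval containing its spectrum.
\item[\textbf{(II)}] $v\in C^2(\T)$ is even and has exactly two critical points, both non-degenerate. For some $\gamma>0$ and $\tau>d$ we have $\|x\cdot\omega\|_\T\ge\gamma\|x\|_1^{-\tau}$ for all $x\ne0$. Finally $0<\varepsilon\le\varepsilon_0(v,d,\tau,\gamma)$, where $\varepsilon_0$ is the constant of \cite{CSZ23}.
\end{itemize}
In case \textbf{(II)}, $H$ is localized on the whole spectrum by \cite[Theorem 1.2]{CSZ23}. We compare the unfolded eigenvalues with a symmetrized Kronecker set. For $u\in[0,1]$ and $y\in\T$, put
$$\tilde\xi_L^{\theta,u}=\sum_{j=1}^M\delta_{M(\mathcal N(\lambda_j)-u)},\qquad
\zeta_L^{\theta,y}=\sum_{\pm}\sum_{n\in\Lambda_L}\sum_{p\in\Z}\delta_{2M(\pm(\theta+n\cdot\omega)+p-y)}.$$
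The corresponding spacing distributions are
$$\sigma_L^\theta=\frac1M\sum_{j=1}^{M-1}\delta_{M(\mathcal N(\lambda_{j+1})-\mathcal N(\lambda_j))},\qquad
\sigma_L^{*,\theta}=\frac1{2M}\sum_{j=1}^{2M}\delta_{2Mg_j}.$$
Here $g_1,\dots,g_{2M}$ are the lengths of the arcs into which the points $\pm(\theta+n\cdot\omega)$, $n\in\Lambda_L$, cut $\T$.

\begin{thm}\label{thm3}
Assume \textbf{(I)} or \textbf{(II)}. Then $\mathcal N$ is absolutely continuous, and for a.e.\ $\theta$ the following hold as $L\to\infty$.
\begin{itemize}
\item[\textbf{(a)}] For every $f\in C_c(\R)$ and every bounded Lipschitz function $\Phi:\R\to\R$,
$$\int_0^1\Phi\big(\tilde\xi_L^{\theta,u}(f)\big)\,du-\int_\T\Phi\big(\zeta_L^{\theta,y}(f)\big)\,dy\to0 .$$
\item[\textbf{(b)}] $\sigma_L^\theta(\phi)-\sigma_L^{*,\theta}(\phi)\to0$ for every bounded continuous $\phi$ on $[0,\infty)$.
\end{itemize}
\end{thm}

\begin{rem}
Thus the unfolded statistics depend neither on $v$ nor on $\varepsilon$. For $d=1$, the measure $\sigma_L^{*,\theta}$ has at most six atoms \cite{CG76}. By \cite{Jit99}, case \textbf{(I)} then covers every Diophantine $\omega$ and every $|\varepsilon|<1$.
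\end{rem}

\subsubsection{The limit law}
Let $\mathcal L\subset\R\times\R^d$ be a lattice of covolume one, and let $z_1,z_2$ be independent and uniformly distributed in $\R^{d+1}/\mathcal L$. Define the point process
$$\mathcal X(\mathcal L)=\sum_{i=1,2}\ \sum_{(t,s)\in\mathcal L+z_i,\ |s|\le1/2}\delta_{2t}.$$
We write $\mathcal X_d$ for this process when $\mathcal L$ is itself random, with the invariant probability distribution on ${\rm SL}_{d+1}(\R)/{\rm SL}_{d+1}(\Z)$.

\begin{thm}\label{thm4}
Fix $v$ and $\varepsilon$. Let $\Omega\subset[0,1]^d$ be a Borel set of positive measure such that \textbf{(I)} or \textbf{(II)} holds for every $\omega\in\Omega$. Let $\theta$ and $u$ be independent and uniformly distributed.
\begin{itemize}
\item[\textbf{(a)}] Let $\omega$ be independent of $(\theta,u)$, with any probability density on $\Omega$. Then $\tilde\xi_L^{\theta,u}$ converges in law to $\mathcal X_d$. The expectation of $\sigma_L^\theta$ converges weakly to a probability measure $\sigma_d$ that depends only on $d$.
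\item[\textbf{(b)}] The intensity and the pair correlation function of $\mathcal X_d$ are identically $1$. There is $c(d)>0$ such that
$$c(d)s^{-2}\le\sigma_d((s,\infty))\le4s^{-2}\qquad(s\ge1).$$
\item[\textbf{(c)}] For a.e.\ fixed $\omega\in\Omega$, every $\mathcal X(\mathcal L)$ is the limit in law of a subsequence of $\tilde\xi_L^{\theta,u}$. In particular, the full sequence has no limit.
\end{itemize}
\end{thm}

\begin{rem}
The pair correlation therefore cannot tell $\mathcal X_d$ from a Poisson process. The spacings can, since the Poisson tail is $e^{-s}$. Laws of this kind are familiar from harmonic oscillators, see Berry--Tabor \cite{BT77}, Bleher \cite{Ble91} and Marklof \cite{Mar00}.
\end{rem}

\subsection{The strategy of the proof and comparison with previous works}

\subsubsection{Eigenvalue curves without separation of levels}
Formula \eqref{eta} is what one obtains by linearizing finitely many eigenvalue curves $E(\theta)$. Such curves are usually built scale by scale, and their regularity is derived from lower bounds on the distance between eigenvalues \cite{FSW90,Bou02,GS08}. For $d\ge2$ levels may cross. In \cite{CSZ23} the crossings are handled for cosine like potentials by the $C^1$ perturbation theory of Rellich and Kato. In our generality nothing is known about them.

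We work instead in infinite volume and sort the eigenpairs by the direction of the eigenfunction. Eigenpairs whose eigenfunctions are nearly parallel lie on one Lipschitz graph, however many other eigenvalues are nearby. Sard's theorem then removes the flat parts. It is used for a similar purpose in one dimension in \cite{GS08,HSY26}.

\subsubsection{Counting instead of Wegner and Minami estimates}
Covariance expresses the density of states as a sum of inverse slopes, one for each orbit in $\Theta_E$. The use of measurable families of eigenfunctions and their translates goes back to \cite{GJLS97}. Since $\mathcal N'$ is finite a.e.\ and the slopes are bounded, only finitely many orbits occur. The same identity shows that these curves account for all but $o(M)$ of the relevant eigenvalues of $H_{\Lambda_L}(\theta)$. A comparison of this type with the IDS also appears in the random setting \cite{GK14}.

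For cosine like potentials there are exactly two orbits. In case \textbf{(I)} this follows from Aubry duality and a Wronskian argument, as in \cite{GJLS97,Pui04}. In case \textbf{(II)} we deduce it from the Center Theorem and the inductive estimates of \cite{CSZ23}. The passage from Kronecker sets to random lattices follows \cite{Mar00}, and the hole estimate is a simple case of the mechanism studied in \cite{Str11}.

\subsection{Organization of the paper}
The Lipschitz graphs are constructed in \S\ref{sec2}. Theorems \ref{thm1}--\ref{thm4} are proved in \S\ref{sec3}--\S\ref{sec6}, in this order. Appendix \ref{AA} contains a lemma on approximate eigenvectors, and Appendix \ref{AB} states the results of \cite{CSZ23} that are used in case \textbf{(II)}.

\section{Preliminaries}\label{sec2}

Let $V(\theta)$ be the diagonal part of $H(\theta)$, and let $\ell$ be the Lipschitz constant of $v$. We write $|A|$ for the Lebesgue measure of a set $A$. Let $P(\theta,E)$ be the orthogonal projection onto $\ker(H(\theta)-E)$. The function
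$$\|P(\theta,E)\delta_x\|^2=\lim_{t\downarrow0}t^2\|(H(\theta)-E-it)^{-1}\delta_x\|^2$$
is Borel in $(\theta,E)$. Hence so is the multiplicity $m(\theta,E)=\sum_x\|P(\theta,E)\delta_x\|^2$.

If $H(\theta+n\cdot\omega)\psi=E\psi$, then $\psi(\cdot-n)$ is an eigenfunction of $H(\theta)$ with the same eigenvalue. In particular,
\begin{equation}\label{cov}
\|P(\theta+n\cdot\omega,E)\delta_0\|=\|P(\theta,E)\delta_n\|.
\end{equation}
We use two standard consequences of ergodicity. For a.e.\ $\theta$, and for a given Borel set $A\subset\T$,
\begin{equation}\label{erg}
\frac1M\sum_j\delta_{\lambda_j}\to\nu\ \text{ weakly},\qquad \frac1M\#\{n\in\Lambda_L:\ \theta+n\cdot\omega\in A\}\to|A|.
\end{equation}

We also use the following facts about a Lipschitz function $g:\T\to\R$ (cf.\ \cite{EG15}).
\begin{itemize}
\item[\textbf{(L1)}] $g$ maps null sets to null sets. If $B$ is null, then $g'=0$ a.e.\ on $g^{-1}(B)$.
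\item[\textbf{(L2)}] Up to a null set, $\T$ is a countable union of compact sets on each of which $g$ coincides with a $C^1$ function.
\item[\textbf{(L3)}] If $g\in C^1$, then $g(\{g'=0\})$ is null.
\end{itemize}

For $q\in\N$, the set
$$\mathcal D_q=\{\psi\in\ell^2(\Z^d):\ \|\psi\|=1,\ |\psi(x)|\le qe^{-|x|/q}\text{ for all }x\}$$
is compact. Let $w$ run over a countable dense subset of the unit sphere of $\ell^2(\Z^d)$, and define
$$\mathcal R(w,q)=\big\{(\theta,E):\ H(\theta)\psi=E\psi\text{ for some }\psi\in\mathcal D_q\text{ with }|\langle w,\psi\rangle|^2\ge\tfrac9{10}\big\}.$$
The union of these countably many sets is $\{(\theta,E):\ \theta\in\Theta_E\}$.

\begin{lem}\label{graph}
Each $\mathcal R(w,q)$ is the graph, over a compact set $K\subset\T$, of a function $g:\T\to\R$ with Lipschitz constant at most $2\ell$. If $v\in C^1$, then for a.e.\ $\theta\in K$ there is $\psi\in\mathcal D_q$ such that
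$$H(\theta)\psi=g(\theta)\psi,\qquad g'(\theta)=\langle\psi,V'(\theta)\psi\rangle .$$
\end{lem}

\begin{proof}
The set $\mathcal R(w,q)$ is compact because $\mathcal D_q$ is compact and $H(\theta)$ is norm continuous. If $H(\theta)\psi=E\psi$ and $H(\theta')\psi'=E'\psi'$, then
\begin{equation}\label{HF}
(E'-E)\langle\psi,\psi'\rangle=\langle\psi,(V(\theta')-V(\theta))\psi'\rangle .
\end{equation}
Suppose that $\psi$ and $\psi'$ are as in the definition of $\mathcal R(w,q)$. Splitting both along $w$ and $w^\perp$ gives $|\langle\psi,\psi'\rangle|\ge\frac9{10}-\frac1{10}$. Hence $|E'-E|\le2\ell\|\theta'-\theta\|_\T$. So $\mathcal R(w,q)$ is the graph of a Lipschitz function on a compact set $K$, and we extend this function to $\T$ with the same constant.

Now let $v\in C^1$. Almost every $\theta\in K$ is a non-isolated point of $K$ at which $g$ is differentiable. Take $\theta_j\to\theta$ in $K\setminus\{\theta\}$, with eigenfunctions $\psi_j\in\mathcal D_q$ for the eigenvalues $g(\theta_j)$. Along a subsequence $\psi_j\to\psi\in\mathcal D_q$, and $H(\theta)\psi=g(\theta)\psi$. Apply \eqref{HF} to $\psi$ and $\psi_j$, divide by $\theta_j-\theta$, and let $j\to\infty$.
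\end{proof}

By \textbf{(L1)}, the lemma has the following consequence.
\begin{equation}\label{null}
\text{If $Z\subset\T$ is null, then $\Theta_E\cap Z=\emptyset$ for a.e.\ $E$.}
\end{equation}

\section{The lattice structure of the eigenvalues}\label{sec3}

In this section $H$ is localized in the bounded interval $I$. Let $\mathcal T\subset\T$ be the full measure set of phases at which the required eigenbasis exists.

\subsection{The phase as a function of the energy}
By a \emph{branch} we mean a real $C^1$ function $\vartheta$ on a compact interval, whose derivative does not vanish and whose image has length less than $1/2$. When a value of $\vartheta$ is used as a phase, it is reduced modulo $1$.

\begin{lem}\label{branch}
There are a Borel set $G\subset I$ with $|I\setminus G|=0$, a countable family of branches $\vartheta_k$, and compact subsets $F_k$ of their domains, such that for every $E\in G$,
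$$\Theta_E=\{\vartheta_k(E):\ E\in F_k\}\subset\mathcal T,\qquad |\vartheta_k'(E)|\ge\frac1{2\ell}\ \text{ whenever }E\in F_k .$$
\end{lem}

\begin{proof}
Let $(K,g)$ be one of the graphs of Lemma \ref{graph}. By \textbf{(L2)}, $K$ is the union of a null set $Z$ and of countably many compact sets $K^j$, with $g=g_j$ on $K^j$ and $g_j\in C^1(\T)$.

The open set $\{g_j'\ne0\}$ is a countable union of closed arcs $A$ of length less than $1/2$. For each of them, the inverse of $g_j|_A$ lifts to a branch, to which we attach the compact set $g_j(K^j\cap A)$. Doing this for all graphs, all $j$ and all $A$ produces the family $(\vartheta_k,F_k)$.

Remove from $I$ a Borel null set that contains the following:
\begin{itemize}
\item the sets $g(Z)$ and $g_j(\{g_j'=0\})$, which are null by \textbf{(L1)} and \textbf{(L3)};
\item the energies with $\Theta_E\not\subset\mathcal T$, which form a null set by \eqref{null};
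\item the countably many isolated points of the sets $F_k$.
\end{itemize}
The description of $\Theta_E$ holds on the remaining set $G$. For $E,E'\in F_k$, Lemma \ref{graph} gives $|E-E'|\le2\ell|\vartheta_k(E)-\vartheta_k(E')|$. This implies the bound on $\vartheta_k'$ at the non-isolated points of $F_k$.
\end{proof}

\subsection{The density of states}

\begin{lem}\label{dos}
Let $B\subset G$ be a Borel set. Let $\vartheta_k$ be any countable family of branches, and let $B_k\subset B$ be Borel subsets of their domains. Assume that for every $E\in B$, the points $\vartheta_k(E)$ with $E\in B_k$ lie in $\Theta_E$ and represent each orbit in $\Theta_E$ exactly once. Then
$$\nu(B)=\sum_k\int_{B_k}m(\vartheta_k(E),E)\,|\vartheta_k'(E)|\,dE .$$
\end{lem}

\begin{proof}
For $\theta\in\mathcal T$ we have
$$\langle\delta_0,\chi_B(H(\theta))\delta_0\rangle=\sum_{E\in B:\ \theta\in\Theta_E}\|P(\theta,E)\delta_0\|^2 .$$
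For each pair $(\theta,E)$ in this sum there is a unique $(k,n)$ with $E\in B_k$ and $\theta=\vartheta_k(E)+n\cdot\omega$. For fixed $(k,n)$, the map $E\mapsto\vartheta_k(E)+n\cdot\omega\in\T$ is injective. Integrating in $\theta$, changing variables and using \eqref{cov}, we obtain
$$\nu(B)=\sum_k\sum_{n\in\Z^d}\int_{B_k}\|P(\vartheta_k(E),E)\delta_n\|^2\,|\vartheta_k'(E)|\,dE .$$
The sum over $n$ of the squared norms is the multiplicity.
\end{proof}

Return to the branches of Lemma \ref{branch}. For $E\in G$, let $J(E)$ be the set of indices $k$ such that $E\in F_k$ and $\vartheta_k(E)\notin\mathcal O(\vartheta_l(E))$ for every $l<k$ with $E\in F_l$. The sets $\{E\in G:\ k\in J(E)\}$ are Borel, and they satisfy the assumption of Lemma \ref{dos}. Hence the restriction of $\nu$ to $G$ is absolutely continuous. Since $I\setminus G$ is null, for a.e.\ $E\in G$ we have
\begin{equation}\label{dens}
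\mathcal N'(E)=\sum_{k\in J(E)}m(\vartheta_k(E),E)\,|\vartheta_k'(E)|\ \ge\ \frac1{2\ell}\sum_{k\in J(E)}m(\vartheta_k(E),E).
\end{equation}
The left side is finite a.e. After removing another null set from $G$, we may therefore assume that $J(E)$ and all these multiplicities are finite for every $E\in G$.

\begin{defn}
A \emph{chart} consists of a compact set $F\subset G$, branches $\vartheta_1,\dots,\vartheta_r$ ($r\ge0$) whose domains contain $F$, and positive integers $m_1,\dots,m_r,q$, such that for every $E\in F$:
\begin{itemize}
\item $\Theta_E$ is the disjoint union of the orbits $\mathcal O(\vartheta_i(E))$;
\item $\ker(H(\vartheta_i(E))-E)$ has dimension $m_i$ and has an orthonormal basis contained in $\mathcal D_q$.
\end{itemize}
\end{defn}

\begin{lem}\label{charts}
Up to a null set, $G$ is a countable disjoint union of sets $F$ that carry charts. In every chart,
\begin{equation}\label{mass}
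\mathcal N'=\sum_{i=1}^rm_i|\vartheta_i'|\ \text{ a.e.\ on }F,\qquad \nu(F)=\sum_{i=1}^rm_i|\vartheta_i(F)| .
\end{equation}
\end{lem}

\begin{proof}
Let $E\in G$ and $k\in J(E)$. Since $\vartheta_k(E)\in\mathcal T$, the finite dimensional space $\ker(H(\vartheta_k(E))-E)$ has an orthonormal basis in some $\mathcal D_q$. The set of pairs $(\theta,E)$ that admit a given number of orthonormal eigenfunctions in $\mathcal D_q$ is compact.

So $G$ splits into countably many Borel sets on which $J(E)$, the multiplicities and the least admissible $q$ are constant. Up to a null set, each of them is a countable disjoint union of compact sets. The identities \eqref{mass} follow from Lemma \ref{dos}.
\end{proof}

\subsection{The eigenvalues in finite volume}

\begin{prop}\label{key}
Fix a chart. For a.e.\ $\theta$ and every $f\in C_c(\R^2)$,
$$\int_F\bigg|\sum_{j=1}^Mf\big(M(\lambda_j-E),E\big)-\sum_{i=1}^rm_i\sum_{n\in\Lambda_L}\sum_{p\in\Z}f\Big(M\frac{\theta+n\cdot\omega+p-\vartheta_i(E)}{\vartheta_i'(E)},E\Big)\bigg|\,dE\to0 .$$
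\end{prop}

\begin{proof}
Put $K_i=\vartheta_i(F)$, and write $A^\kappa$ for the closed $\kappa$-neighborhood of a set $A$. Fix $\theta$ such that \eqref{erg} holds for all the sets $K_i$ and $K_i^\kappa$ with $1/\kappa\in\N$. Below, $C$ depends on $H$, the chart and $f$, but not on $L$ or $\kappa$.

Let $S_L$ be the set of pairs $(i,n)$ with $n\in\Lambda_L$ and $\theta+n\cdot\omega\in K_i$ modulo $1$. For $(i,n)\in S_L$, let $e_{i,n}\in F$ be the solution of $\vartheta_i(e_{i,n})=\theta+n\cdot\omega$ modulo $1$. By \eqref{erg} and \eqref{mass},
\begin{equation}\label{count}
\sum_{(i,n)\in S_L}m_i=(\nu(F)+o(1))M .
\end{equation}
We compare both sums in the statement with
$$Y_L(E)=\sum_{(i,n)\in S_L}m_if\big(M(e_{i,n}-E),E\big).$$

\smallskip\noindent\textbf{Step 1: matching.}
Each $e_{i,n}$ is an eigenvalue of $H(\theta)$, with $m_i$ orthonormal eigenfunctions bounded by $qe^{-|x-n|/q}$. These eigenvalues are pairwise distinct. Indeed, if $e_{i,n}=e_{i',n'}=e$, then $\vartheta_i(e)$ and $\vartheta_{i'}(e)$ lie on one orbit. So $i=i'$, and then $n=n'$ by rational independence. Therefore all these eigenfunctions together form an orthonormal family.

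Discard the $o(M)$ pairs with $|n|>L-\sqrt L$. Each remaining eigenfunction has norm at most $\rho=Ce^{-\sqrt L/(2q)}$ outside $\Lambda_L$. Let $\Psi$ be the matrix whose columns are their restrictions to $\Lambda_L$, and let $D$ be the diagonal matrix of their eigenvalues. There are at most $CM$ columns, so
$$\|\Psi^*\Psi-1\|\le CM\rho^2,\qquad\|H_{\Lambda_L}(\theta)\Psi-\Psi D\|\le C\sqrt M\rho .$$
By Lemma \ref{match}, for large $L$ we can assign to each remaining pair $m_i$ eigenvalues $\lambda_j$ with $|\lambda_j-e_{i,n}|\le M^{-2}$, using no index $j$ twice. We call these eigenvalues \emph{matched}. By \eqref{count}, their number is $(\nu(F)+o(1))M$.

\smallskip\noindent\textbf{Step 2: the first sum.}
For large $L$, all matched eigenvalues lie in $F^\kappa$, and only eigenvalues in $F^\kappa$ contribute to the first sum when $E\in F$. The set $F^\kappa$ is closed. By \eqref{erg}, it contains at most $(\nu(F^\kappa)+o(1))M$ eigenvalues. At most $(\nu(F^\kappa\setminus F)+o(1))M$ of them are unmatched.

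A single term $f(M(\lambda-E),E)$ is bounded, and vanishes outside an interval of length $C/M$. So each unmatched eigenvalue, and each discarded pair, contributes at most $C/M$ to the integral over $F$. By the uniform continuity of $f$, replacing a matched eigenvalue by its partner $e_{i,n}$ costs $o(1/M)$, uniformly in the pair. Hence
$$\limsup_{L\to\infty}\int_F\Big|\sum_jf\big(M(\lambda_j-E),E\big)-Y_L(E)\Big|\,dE\le C\nu(F^\kappa\setminus F).$$

\smallskip\noindent\textbf{Step 3: the second sum.}
Write $y=\theta+n\cdot\omega+p$. The term indexed by $(i,n,p)$ vanishes unless $|y-\vartheta_i(E)|\le C/M$. Since $\vartheta_i$ is bi-Lipschitz, this term contributes at most $C/M$ to the integral. For large $L$ it contributes only if $y\in K_i^\kappa$. By \eqref{erg}, the terms with $y\in K_i^\kappa\setminus K_i$ contribute at most $C|K_i^\kappa\setminus K_i|+o(1)$ in total.

The terms with $y\in K_i$ correspond exactly to the pairs $(i,n)\in S_L$. For them,
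$$\frac{y-\vartheta_i(E)}{\vartheta_i'(E)}=(e_{i,n}-E)\frac{\vartheta_i'(e^*)}{\vartheta_i'(E)}$$
with $e^*$ between $E$ and $e_{i,n}$. The last quotient is bounded above and below by positive constants. It equals $1+o(1)$ uniformly for $|e_{i,n}-E|\le C/M$. Thus each such term differs from the corresponding term of $Y_L$ by $o(1/M)$ in $L^1(F)$, uniformly in $(i,n)$.

The upper limit of the integral in the statement is therefore at most
$$C\nu(F^\kappa\setminus F)+C\sum_i|K_i^\kappa\setminus K_i| .$$
This tends to $0$ with $\kappa$, because $F$ and the $K_i$ are compact.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm1}]
Take the charts of Lemma \ref{charts}. On each of them, put $\theta_i=\vartheta_i(E)$ and $a_i=1/\vartheta_i'(E)$. Statement \textbf{(a)} is part of the definition of a chart, and \textbf{(b)} is \eqref{mass}.

By Proposition \ref{key}, for a.e.\ $\theta$ and every $f\in C_c(\R)$, the difference $\xi_L^{\theta,E}(f)-\eta_L^{\theta,E}(f)$ tends to $0$ in $L^1$ on each chart. Finitely many charts cover $I$ up to a set of arbitrarily small measure. This proves \textbf{(c)}.
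\end{proof}

\section{Failure of the Poisson law}\label{sec4}

\begin{proof}[Proof of Theorem \ref{thm2}]
By Theorem \ref{thm1}, $\dist(\xi_L^{\theta,E},\eta_L^{\theta,E})\to0$ in measure on $\T\times I$. Pass to a subsequence of $(L_j)$ along which the convergence holds a.e. By Fubini's theorem, for a.e.\ $E$ this distance tends to $0$ for a.e.\ $\theta$. Fix such an $E$. If $\xi_{L_j}^{\theta,E}$ converges in law to $\xi$, then so does $\eta_L^{\theta,E}$ along the subsequence. From now on $L$ runs over this subsequence.

Suppose that $\xi$ is not almost surely empty. Choose $R$ such that $\xi$ has a point in $(-R,R)$ with probability $2c>0$. For $\Lambda\subset\Z^d$, let $\mathcal B(\Lambda)$ be the event that
\begin{equation}\label{hit}
|Ma_i(\theta+n\cdot\omega+p-\theta_i)|<R\quad\text{for some }i,\ n\in\Lambda,\ p\in\Z .
\end{equation}
Having a point in $(-R,R)$ is an open condition, so $\mathbb P(\mathcal B(\Lambda_L))\ge c$ for large $L$. Since $\theta$ is uniform, $\mathbb P(\mathcal B(\Lambda))$ does not change when $\Lambda$ is translated. The box $\Lambda_L$ is covered by $3^d$ translates of $\Lambda_{\lfloor L/2\rfloor}$. Hence
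$$\mathbb P\big(\mathcal B(\Lambda_{\lfloor L/2\rfloor})\big)\ge3^{-d}c .$$

Fix $k\ge3$. By Dirichlet's pigeonhole principle, for large $L$ there are $h\in\Z^d\setminus\{0\}$ and $p_0\in\Z$ with
$$|h|\le\frac L{2k},\qquad M|h\cdot\omega+p_0|\le M\Big(\frac{2k}L\Big)^d\le(6k)^d .$$
Let $(i,n,p)$ satisfy \eqref{hit} with $n\in\Lambda_{\lfloor L/2\rfloor}$. The sites $n+jh$, $0\le j<k$, are distinct and lie in $\Lambda_L$. The terms of \eqref{eta} indexed by $(i,n+jh,p+jp_0)$ form a progression with difference $Ma_i(h\cdot\omega+p_0)$.

Thus, with probability at least $3^{-d}c$, the measure $\eta_L^{\theta,E}$ belongs to the set
$$\mathcal A=\Big\{\mu:\ \mu\ge\sum_{j=0}^{k-1}\delta_{t+j\tau}\text{ for some }|t|\le R,\ |\tau|\le(6k)^d\max_i|a_i|\Big\}.$$
This set is vaguely closed, so $\mathbb P(\xi\in\mathcal A)\ge3^{-d}c$. Finally, a homogeneous Poisson process almost surely contains no $3$-term progression, since its third factorial moment measure is a multiple of Lebesgue measure.
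\end{proof}

\section{Level spacings for cosine like potentials}\label{sec5}

In this section we assume \textbf{(I)} or \textbf{(II)}, and $I$ is a bounded interval containing the spectrum. Call $\theta$ \emph{non-resonant} if
\begin{equation}\label{nonres}
\inf_{x\in\Z^d}(1+|x|)^{d+2}\|2\theta+x\cdot\omega\|_\T>0 .
\end{equation}
Almost every phase is non-resonant. For such a phase, $\mathcal O(\theta)\ne\mathcal O(-\theta)$.

\subsection{There are exactly two orbits}

\begin{prop}\label{two}
Let $\theta\in\mathcal T$ be non-resonant, and let $\psi$ be a normalized, exponentially decaying eigenfunction of $H(\theta)$ with eigenvalue $E$. Then
$$m(\theta,E)=1,\qquad\langle\psi,V'(\theta)\psi\rangle\ne0,\qquad\Theta_E=\mathcal O(\theta)\cup\mathcal O(-\theta).$$
\end{prop}

Since $v$ is even, $\psi(-\,\cdot)$ is an eigenfunction of $H(-\theta)$. This gives the inclusion $\supset$ in the last identity. Since $\theta\in\mathcal T$, it is enough to prove simplicity among exponentially decaying eigenfunctions.

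\begin{proof}[Proof in case \textbf{(I)}]
Write $e(t)=e^{2\pi it}$. The real analytic function $\hat\psi(y)=\sum_x\psi(x)e(x\cdot y)$ on $\T^d$ satisfies
$$e(\theta)\hat\psi(y+\omega)+e(-\theta)\hat\psi(y-\omega)=\Big(E-2\varepsilon\sum_j\cos2\pi y_j\Big)\hat\psi(y).$$
Let $\theta'\in\Theta_E$, with exponentially decaying eigenfunction $\varphi$, and put
$$W(y)=e(\theta)\hat\psi(y+\omega)\hat\varphi(y)-e(\theta')\hat\psi(y)\hat\varphi(y+\omega).$$
The equations for $\hat\psi$ and $\hat\varphi$ give $W(y)=e(-\theta-\theta')W(y-\omega)$. We compare Fourier coefficients. If $W\not\equiv0$, then $\theta'\in\mathcal O(-\theta)$. If $\theta'=-\theta$, then $W$ is constant.

If $W\equiv0$, then the quotient $Q=\hat\varphi/\hat\psi$, which is defined and nonzero a.e., satisfies $Q(y+\omega)=e(\theta-\theta')Q(y)$. By ergodicity $|Q|$ is constant, so $Q\in L^2(\T^d)$. Comparing Fourier coefficients again gives $\theta'\in\mathcal O(\theta)$. It also shows that $Q$ is constant if $\theta'=\theta$.

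This proves the statement about $\Theta_E$. If $\theta'=\theta$, then $W\equiv0$ by \eqref{nonres}, so $\varphi$ is a multiple of $\psi$.

Finally, take $\theta'=-\theta$ and $\varphi(x)=\overline{\psi(-x)}$, so that $\hat\varphi=\overline{\hat\psi}$. Then $W$ is constant, and it is nonzero because $-\theta\notin\mathcal O(\theta)$. By Parseval's identity,
$$W=\int_{\T^d}W(y)\,dy=2i\sum_x|\psi(x)|^2\sin2\pi(\theta+x\cdot\omega)=\frac1{2\pi i}\langle\psi,V'(\theta)\psi\rangle .\qedhere$$
\end{proof}

\begin{proof}[Proof in case \textbf{(II)}]
Apply Proposition \ref{msa} at $(\theta,E)$. In this proof $n$ is the index of the scale and is taken large. The constant $b>0$ depends only on the eigenfunctions under consideration. Note that $e^{-bl_n}$ is eventually smaller than any power of $\delta_n$. Also, $\delta_{n-1}$ is eventually smaller than any negative power of $l_n$.

\smallskip\noindent\textbf{Step 1.}
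Let $\theta'\in\Theta_E$, with normalized exponentially decaying eigenfunction $\varphi$. We claim that for all large $n$,
\begin{equation}\label{near}
y\in\Z^d,\ \|\theta+y\cdot\omega-\theta'\|_\T\le\delta_n^2\quad\Longrightarrow\quad\dist(y,Q_n)\le Cl_n .
\end{equation}
Otherwise, let $\Lambda$ be given by \textbf{(P2)}. The restriction of $\varphi(\cdot-y)$ to $\Lambda$ has norm at least $1/2$. Its image under $H_\Lambda(\theta)-E$ has norm at most $\ell\delta_n^2+e^{-bl_n}=o(\delta_n)$. This contradicts \textbf{(P2)}.

\smallskip\noindent\textbf{Step 2.}
Use \eqref{near} at the scale $n-1$, with $\theta'=\theta$ and $y=0$. By \textbf{(P1)} there is $c\in P_n$ with $|c|\le2Cl_n^{1/2}$. The block $B=B_n(c)$ then contains all $x$ with $|x|\le l_n/(2C)$. Hence
\begin{equation}\label{quasi}
\|\psi\|_{\ell^2(\Z^d\setminus B)}+\|(H_B(\theta)-E)(\psi|_B)\|\le e^{-bl_n},
\end{equation}
and so $c\in Q_n$. By \eqref{nonres}, $\|2\theta+2c\cdot\omega\|_\T>6\delta_{n-1}^{1/2}$. Thus the second alternative of \textbf{(P4)} holds.

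A second exponentially decaying eigenfunction orthogonal to $\psi$ would also satisfy \eqref{quasi}. By Lemma \ref{match}, $H_B(\theta)$ would then have two eigenvalues within $\delta_{n-1}/5$ of $E$, which is impossible. So $m(\theta,E)=1$.

Let $\phi$ be the eigenfunction in \textbf{(P4)}. All other eigenvalues of $H_B(\theta)$ are at distance at least $\delta_{n-1}/5$ from $E$. By \eqref{quasi}, $\psi$ differs from a unimodular multiple of $\phi$ by $O(e^{-bl_n}/\delta_{n-1})$ in norm. Therefore
$$|\langle\psi,V'(\theta)\psi\rangle|\ge\delta_{n-1}^2-O(e^{-bl_n}/\delta_{n-1})>0 .$$

\smallskip\noindent\textbf{Step 3.}
Let $\theta'\in\Theta_E$. Since $\mathcal O(\theta)$ is dense, for each $n$ we can choose $y$ as in \eqref{near}. There are then $c,c'\in Q_n$ with $|c|\le Cl_n$ and $|c'-y|\le Cl_n$. By \textbf{(P3)}, there is a sign $s_n\in\{1,-1\}$ such that $k_n=c'-y-s_nc\in\Z^d$ satisfies
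$$\|\theta'-s_n\theta+k_n\cdot\omega\|_\T\le3\delta_n^{1/2},\qquad|k_n|\le2Cl_n .$$
Subtracting two consecutive relations gives
$$\|(s_{n+1}-s_n)\theta+(k_n-k_{n+1})\cdot\omega\|_\T\le6\delta_n^{1/2},\qquad|k_n-k_{n+1}|\le4Cl_n^4 .$$
For large $n$, condition \eqref{nonres} forces $s_{n+1}=s_n$. The Diophantine condition on $\omega$ then forces $k_{n+1}=k_n$. Letting $n\to\infty$, we get $\theta'\in\mathcal O(\theta)\cup\mathcal O(-\theta)$.
\end{proof}

\subsection{Unfolding}

\begin{proof}[Proof of Theorem \ref{thm3}]
\textbf{Step 1: absolute continuity.}
Let $B\subset\R$ be a Borel null set, and let $(K,g)$ be a graph from Lemma \ref{graph}. By that lemma and Proposition \ref{two}, $g'\ne0$ a.e.\ on $K$. By \textbf{(L1)}, $K\cap g^{-1}(B)$ is null. So for a.e.\ $\theta$ the operator $H(\theta)$ has no eigenvalue in $B$. Since its spectrum is pure point, $\nu(B)=0$.

\smallskip\noindent\textbf{Step 2: symmetric charts.}
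By \eqref{null}, we may assume that $\Theta_E$ consists of non-resonant phases for all $E\in G$. Charts with $r=0$ have $\nu(F)=0$. In any other chart, Proposition \ref{two} allows us to replace the branches by the pair $\vartheta_1,-\vartheta_1$, both with multiplicity one. Call this pair $\pm\vartheta$, with $\vartheta'>0$.

We obtain countably many disjoint charts of total $\nu$-measure one. On each of them, by \eqref{mass},
$$\mathcal N'=2\vartheta'\ \text{ a.e.\ on }F,\qquad\nu(F)=2|\vartheta(F)| .$$
Fix $\theta$ such that \eqref{erg} gives weak convergence to $\nu$ and Proposition \ref{key} holds for all these charts. Let $f\in C_c(\R)$. Apply Proposition \ref{key} to a test function equal to $f(2\vartheta'(E)t)$ for $E\in F$. This gives
\begin{equation}\label{unf1}
\sum_jf\big(2\vartheta'(E)M(\lambda_j-E)\big)-\zeta_L^{\theta,\vartheta(E)}(f)\to0\quad\text{in }L^1(F).
\end{equation}

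Let $E\in F$ be a point where $\mathcal N'(E)=2\vartheta'(E)$. The function $\mathcal N$ is monotone and has a positive derivative at $E$. So for large $L$, the two numbers
$$f\big(M(\mathcal N(\lambda_j)-\mathcal N(E))\big)\quad\text{and}\quad f\big(2\vartheta'(E)M(\lambda_j-E)\big)$$
vanish unless $|\lambda_j-E|\le C/M$, where $C$ depends only on $f$ and the chart. They differ by $o(1)$ uniformly in $j$. The number of indices with $|\lambda_j-E|\le C/M$ has integral at most $2C$ in $E$. Together with \eqref{unf1}, this yields
\begin{equation}\label{unf2}
\tilde\xi_L^{\theta,\mathcal N(E)}(f)-\zeta_L^{\theta,\vartheta(E)}(f)\to0\quad\text{in measure on }F.
\end{equation}

\smallskip\noindent\textbf{Step 3: proof of (a).}
Put $U_L(y)=\Phi(\zeta_L^{\theta,y}(f))$. Replacing $y$ by $y+\omega_1$ amounts to shifting $\Lambda_L$ by one site in each of the two sums defining $\zeta_L^{\theta,y}$. This changes $O(L^{d-1})$ values of $n$, and each of them contributes $O(1/M)$ in $L^1(\T)$. Hence
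$$\|U_L(\cdot+\omega_1)-U_L\|_{L^1(\T)}\to0 .$$
As $\omega_1$ is irrational, the Fourier coefficients $\hat U_L(k)$ tend to $0$ for every $k\ne0$. The functions $U_L$ are uniformly bounded, so $U_L-\int_\T U_L\to0$ weakly in $L^2(\T)$.

Using \eqref{unf2} and the substitution $y=\vartheta(E)$, we get
\begin{align*}
\int_F\Phi\big(\tilde\xi_L^{\theta,\mathcal N(E)}(f)\big)\,d\nu(E)&=2\int_{\vartheta(F)}U_L(y)\,dy+o(1)\\
&=\nu(F)\int_\T U_L(y)\,dy+o(1).
\end{align*}
We sum over the charts, using that $\Phi$ is bounded. Since $\mathcal N$ maps $\nu$ to Lebesgue measure on $[0,1]$, this proves \textbf{(a)}.

\smallskip\noindent\textbf{Step 4: proof of (b).}
For $s>0$, define the hole probabilities
$$h_L(s)=|\{u:\ \tilde\xi_L^{\theta,u}((0,s])=0\}|,\qquad h_L^*(s)=|\{y:\ \zeta_L^{\theta,y}((0,s])=0\}| .$$
Apply \textbf{(a)} with $\Phi(t)=\min(1,(1-t)_+)$ and $\chi_{[\kappa,s-\kappa]}\le f\le\chi_{(0,s)}$. Both processes have intensity at most one, so the two integrals are within $2\kappa$ of $h_L(s)$ and $h_L^*(s)$, respectively. Hence $h_L(s)-h_L^*(s)\to0$.

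Splitting the range of $u$, respectively of $y$, into gaps gives
\begin{equation}\label{hole}
h_L(s)=\int(t-s)_+\,d\sigma_L^\theta(t)+o(1),\qquad h_L^*(s)=\int(t-s)_+\,d\sigma_L^{*,\theta}(t).
\end{equation}
The error term is at most $\mathcal N(\lambda_1)+1-\mathcal N(\lambda_M)$. It tends to $0$ by \eqref{erg} and the continuity of $\mathcal N$.

So \textbf{(b)} holds for the functions $(t-s)_+-(t-s')_+$ with $0<s<s'$, and it clearly holds for constants. Their linear combinations approximate any bounded continuous $\phi$ uniformly on compact sets, without increasing the supremum norm. Both spacing measures have first moment at most one, so they are tight. This proves \textbf{(b)}.
\end{proof}

\section{The limit law}\label{sec6}

For $\omega\in\R^d$, consider the lattice of covolume one
$$\mathcal L_{L,\omega}=\Big\{\Big(M(n\cdot\omega+p),\frac n{2L+1}\Big):\ (p,n)\in\Z\times\Z^d\Big\}.$$
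We use three classical facts. The expectation $\mathbb E$ in them is over a random lattice $\mathcal L$ with the invariant distribution.
\begin{itemize}
\item[\textbf{(G1)}] (Equidistribution of expanding horospheres, cf.\ \cite{KM96,Mar00}.) For every probability density $\varrho$ on $[0,1]^d$ and every bounded continuous function $\Xi$ on the space of lattices, $\int\Xi(\mathcal L_{L,\omega})\varrho(\omega)\,d\omega\to\mathbb E\,\Xi(\mathcal L)$.
\item[\textbf{(G2)}] (Siegel's formula \cite{Sie45}.) $\mathbb E\sum_{z\in\mathcal L\setminus\{0\}}f(z)=\int f$ for every Borel $f\ge0$ on $\R^{d+1}$.
\item[\textbf{(G3)}] (\cite[Proposition 7.1]{KM99}.) For $0<\rho\le1$, the probability that $\mathcal L$ has a nonzero vector of length at most $\rho$ is at least $c(d)\rho^{d+1}$.
\end{itemize}

\begin{lem}\label{exact}
Fix $\omega$, and let $\theta,y$ be independent and uniform on $\T$. Then $\zeta_L^{\theta,y}$ has the same law as $\mathcal X(\mathcal L_{L,\omega})$.
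\end{lem}

\begin{proof}
The pair $(y_1,y_2)=(\theta-y,-\theta-y)$ is uniform on $\T^2$, and we represent it in $[0,1)^2$. Since $\Lambda_L=-\Lambda_L$, the points of $\zeta_L^{\theta,y}$ are the numbers $2M(y_i+n\cdot\omega+p)$ with $i=1,2$, $n\in\Lambda_L$ and $p\in\Z$.

Let $s_1,s_2$ be uniform on $(-\frac12,\frac12)^d$, independent of each other and of $(y_1,y_2)$. Put $z_i=(My_i,s_i/(2L+1))$. Then $z_1,z_2$ are independent and uniform on a fundamental domain of $\mathcal L_{L,\omega}$. Moreover, $|n+s_i|\le(2L+1)/2$ holds exactly when $n\in\Lambda_L$. So the two point measures coincide.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm4}]
\textbf{Step 1: convergence of the processes.}
Fix $f$ and $\Phi$ as in Theorem \ref{thm3}. Let $\Xi(\mathcal L)$ be the expectation of $\Phi(\mathcal X(\mathcal L)(f))$ over $z_1,z_2$.

The function $\Xi$ is continuous. To see this, write $\mathcal L=A\Z^{d+1}$ and $z_i=Aw_i$, with $w_i$ uniform in the unit cube. For given $A$, almost surely no point of $\mathcal L+z_i$ lies on the boundary $\{|s|=1/2\}$. So dominated convergence applies.

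By Theorem \ref{thm3} and Lemma \ref{exact}, for each $\omega\in\Omega$,
\begin{equation}\label{last}
\int_\T\int_0^1\Phi\big(\tilde\xi_L^{\theta,u}(f)\big)\,du\,d\theta-\Xi(\mathcal L_{L,\omega})\to0 .
\end{equation}
Integrate in $\omega$ and use \textbf{(G1)}. We find that $\tilde\xi_L^{\theta,u}(f)$ converges in law to $\mathcal X_d(f)$ for every $f\in C_c(\R)$. This is equivalent to the convergence in law of the processes (cf.\ \cite[Chapter 4]{Kal17}).

\smallskip\noindent\textbf{Step 2: correlations and holes.}
Given $\mathcal L$, the two translates produce independent processes, each of intensity $1/2$. So $\mathcal X_d$ has intensity $1$, and ordered pairs of points from different translates have density $1/2$. For pairs from one translate, average first over $z_i$ and then use \textbf{(G2)}. Each translate contributes density $1/4$. The pair correlation function is therefore $1$.

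Let $h(s)=\mathbb P(\mathcal X_d((0,s])=0)$. The variable $\mathcal X_d((0,s])$ has mean $s$ and variance $s$. By Chebyshev's inequality, $h(s)\le1/s$.

For a lower bound, let $s\ge1$ and $\Pi=[0,s/2]\times[-\frac12,\frac12]^d$. Suppose that the dual lattice $\mathcal L^*$ has a nonzero vector $\beta$ in the box
$$\Pi^*=\Big[-\frac1{2s},\frac1{2s}\Big]\times\Big[-\frac1{4d},\frac1{4d}\Big]^d .$$
Then $\beta\cdot\Pi$ is an interval of length at most $1/2$. On the other hand, $\beta\cdot(\mathcal L+z_i)\subset\Z+\beta\cdot z_i$, and $\beta\cdot z_i$ is uniform modulo $1$. So with conditional probability at least $1/4$, both translates miss $\Pi$.

The lattice $\mathcal L^*$ has the invariant distribution. An element of ${\rm SL}_{d+1}(\R)$ maps $\Pi^*$ to a centered cube of volume $(2d)^{-d}/s$. By \textbf{(G3)}, there is $c_1=c_1(d)\in(0,1]$ such that
\begin{equation}\label{holes}
c_1/s\le h(s)\le1/s\qquad(s\ge1).
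\end{equation}

\smallskip\noindent\textbf{Step 3: the spacing distribution.}
The process $\mathcal X_d$ has no fixed atoms. So by Step 1, the expectation of $h_L(s)$ tends to $h(s)$. The expectations of $\sigma_L^\theta$ form a tight sequence. Let $\sigma$ be a limit point, and put $T(t)=\sigma((t,\infty))$. By \eqref{hole},
$$\int_s^{s'}T(t)\,dt=h(s)-h(s')\qquad(0<s<s').$$
This determines the probability measure $\sigma=\sigma_d$, and completes the proof of \textbf{(a)}.

Since $T$ is non-increasing, $T(s)\le(2/s)h(s/2)\le4s^{-2}$. With $s'=2s/c_1$, the bounds \eqref{holes} give
$$s'T(s)\ge h(s)-h(s')\ge\frac{c_1}{2s}\qquad(s\ge1).$$
Thus $T(s)\ge c_1^2/(4s^2)$, which proves \textbf{(b)}.

\smallskip\noindent\textbf{Step 4: fixed frequency.}
Let $\mathcal U$ be a nonempty open set of lattices and let $L_0\in\N$. The set of $\omega$ with $\mathcal L_{L,\omega}\notin\mathcal U$ for all $L\ge L_0$ is null. Otherwise its normalized indicator function would violate \textbf{(G1)}.

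Using a countable base of open sets, we conclude that for a.e.\ $\omega$ every lattice is a limit point of $(\mathcal L_{L,\omega})_L$. The first assertion of \textbf{(c)} follows from \eqref{last} and the continuity of $\Xi$.

The limits are not all equal in law. Indeed, $\mathcal X(\Z^{d+1})$ almost surely has a point in $(0,2]$. For $\mathcal L=4\Z\times\frac14\Z\times\Z^{d-1}$, the process $\mathcal X(\mathcal L)$ misses $(0,2]$ with positive probability.
\end{proof}

\appendix
\section{}\label{AA}

The following standard lemma matches approximate eigenvectors with eigenvalues, respecting multiplicities.

\begin{lem}\label{match}
Let $A$ be a Hermitian $M\times M$ matrix with eigenvalues $\lambda_1\le\dots\le\lambda_M$. Let $D={\rm diag}(e_1,\dots,e_k)$ be real. Suppose that $\Psi:\C^k\to\C^M$ satisfies
$$\|\Psi^*\Psi-1\|\le\rho\le\tfrac12,\qquad\|A\Psi-\Psi D\|\le\rho .$$
Then there are distinct indices $j(1),\dots,j(k)$ such that
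$$|\lambda_{j(i)}-e_i|\le2\rho(1+\|A\|+\|D\|)\qquad(1\le i\le k).$$
\end{lem}

\begin{proof}
The map $U=\Psi(\Psi^*\Psi)^{-1/2}$ is an isometry, and $\|U-\Psi\|\le\rho$. So $R=AU-UD$ satisfies $\|R\|\le\rho(1+\|A\|+\|D\|)$. Put $P=UU^*$ and
$$A'=UDU^*+(1-P)A(1-P).$$
The matrix $A'$ is Hermitian, and $e_1,\dots,e_k$ are among its eigenvalues, counted with multiplicity. Also $A-A'=RU^*+UR^*(1-P)$. Hence $\|A-A'\|\le2\|R\|$, and Weyl's inequality for the ordered eigenvalues gives the claim.
\end{proof}

\section{}\label{AB}

Here we state the part of the multi-scale analysis of Cao, Shi and Zhang that is used in the proof of Proposition \ref{two}. We normalize $v$ as in \cite[Footnote 1]{CSZ23}. This amounts to multiplying $H$ by a positive constant and possibly shifting the phase by $1/2$. Neither operation affects Proposition \ref{two}.

\begin{prop}[\cite{CSZ23}]\label{msa}
Assume \textbf{(II)}. There is $C=C(d)$ with the following property. For every $\theta\in\T$ and $E\in\R$ there are scales $l_n\to\infty$ with $l_{n+1}\in\{l_n^2,l_n^4\}$, sets $Q_n\subset P_n\subset\frac12\Z^d$, and finite blocks $B_n(c)\subset\Z^d$ for $c\in P_n$, such that the following statements hold for $n\ge2$, with $\delta_n=e^{-l_n^{2/3}}$.
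\begin{itemize}
\item[\textbf{(P1)}] If $c,c'\in P_n$, then $c\pm c'\in\Z^d$. The block $B_n(c)$ contains all $x\in\Z^d$ with $|x-c|\le l_n/C$. Every point of $Q_{n-1}$ is within distance $Cl_n^{1/2}$ of a point of $P_n$. A point $c\in P_n$ belongs to $Q_n$ exactly when $H_{B_n(c)}(\theta)$ has an eigenvalue at distance less than $\delta_n$ from $E$.
\item[\textbf{(P2)}] If $y\in\Z^d$ and $\dist(y,Q_n)>Cl_n$, then there is a finite set $\Lambda\supset\{x:\ |x-y|\le l_n\}$ with $\|(H_\Lambda(\theta)-E)^{-1}\|\le10\delta_n^{-1}$.
\item[\textbf{(P3)}] If $c,c'\in Q_n$, then
$$\min\big(\|(c'-c)\cdot\omega\|_\T,\ \|2\theta+(c'+c)\cdot\omega\|_\T\big)\le2\delta_n^{1/2}.$$
\item[\textbf{(P4)}] Let $c\in Q_n$. Either $\|2\theta+2c\cdot\omega\|_\T\le6\delta_{n-1}^{1/2}$, or $H_{B_n(c)}(\theta)$ has exactly one eigenvalue, counted with multiplicity, at distance less than $\delta_{n-1}/5$ from $E$, and its normalized eigenfunction $\phi$ satisfies
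$$|\langle\phi,V'(\theta)\phi\rangle|\ge\min\big(\delta_{n-1}^2,\tfrac12\|2\theta+2c\cdot\omega\|_\T\big).$$
\end{itemize}
\end{prop}

In \cite{CSZ23}, property \textbf{(P1)} is the construction of the blocks in \S3.3 and Appendix D. Property \textbf{(P2)} is the norm bound of Theorem 1.1, applied to the enlargement of a cube provided by Appendix D, as is done in \S4 there. Property \textbf{(P3)} is the Center Theorem, which is the second part of Theorem 1.1. The first alternative in \textbf{(P4)} is statement (H6) of \S3.3. The second consists of (H1) and (H4), with the derivative of the simple eigenvalue written as $\langle\phi,V'(\theta)\phi\rangle$.

\begin{thebibliography}{WXYZ23}

\bibitem[ALS10]{ALS10} A. Avila, Y. Last, and B. Simon. Bulk universality and clock spacing of zeros for ergodic Jacobi matrices with absolutely continuous spectrum. \emph{Anal. PDE}, 3:81--108, 2010.

\bibitem[BT77]{BT77} M. V. Berry and M. Tabor. Level clustering in the regular spectrum. \emph{Proc. Roy. Soc. London Ser. A}, 356:375--394, 1977.

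\bibitem[BV14]{BV14} I. Binder and M. Voda. On optimal separation of eigenvalues for a quasiperiodic Jacobi matrix. \emph{Comm. Math. Phys.}, 325:1063--1106, 2014.

\bibitem[Ble91]{Ble91} P. M. Bleher. The energy level spacing for two harmonic oscillators with generic ratio of frequencies. \emph{J. Stat. Phys.}, 63:261--283, 1991.

\bibitem[Bou02]{Bou02} J. Bourgain. On the spectrum of lattice Schr\"odinger operators with deterministic potential. \emph{J. Anal. Math.}, 87:37--75, 2002.

\bibitem[CSZ23]{CSZ23} H. Cao, Y. Shi, and Z. Zhang. Localization and regularity of the integrated density of states for Schr\"odinger operators on $\Z^d$ with $C^2$-cosine like quasi-periodic potential. \emph{Comm. Math. Phys.}, 404:495--561, 2023.

\bibitem[CSZ24]{CSZ24} H. Cao, Y. Shi, and Z. Zhang. On the spectrum of quasi-periodic Schr\"odinger operators on $\Z^d$ with $C^2$-cosine type potentials. \emph{Comm. Math. Phys.}, 405, 2024.

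\bibitem[CSZ26]{CSZ26} H. Cao, Y. Shi, and Z. Zhang. Anderson localization and H\"older continuity of the integrated density of states for analytic quasiperiodic Schr\"odinger operators. arXiv:2603.07180, 2026.

\bibitem[Chu22]{Chu22} V. Chulaevsky. Non-local Minami-type estimates for a class of quasi-periodic media. arXiv:2211.14535, 2022.

\bibitem[CG76]{CG76} F. R. K. Chung and R. L. Graham. On the set of distances determined by the union of arithmetic progressions. \emph{Ars Combin.}, 1:57--76, 1976.

\bibitem[EG15]{EG15} L. C. Evans and R. F. Gariepy. \emph{Measure theory and fine properties of functions}. Revised edition, CRC Press, 2015.

\bibitem[FSW90]{FSW90} J. Fr\"ohlich, T. Spencer, and P. Wittwer. Localization for a class of one-dimensional quasi-periodic Schr\"odinger operators. \emph{Comm. Math. Phys.}, 132:5--25, 1990.

\bibitem[GK14]{GK14} F. Germinet and F. Klopp. Spectral statistics for random Schr\"odinger operators in the localized regime. \emph{J. Eur. Math. Soc.}, 16:1967--2031, 2014.

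\bibitem[GS08]{GS08} M. Goldstein and W. Schlag. Fine properties of the integrated density of states and a quantitative separation property of the Dirichlet eigenvalues. \emph{Geom. Funct. Anal.}, 18:755--869, 2008.

\bibitem[GJLS97]{GJLS97} A. Y. Gordon, S. Jitomirskaya, Y. Last, and B. Simon. Duality and singular continuous spectrum in the almost Mathieu equation. \emph{Acta Math.}, 178:169--183, 1997.

\bibitem[HSY26]{HSY26} R. Han, W. Schlag, and F. Yang. Cantor spectrum at a fixed Diophantine frequency. arXiv:2611.31904, 2026.

\bibitem[Jit99]{Jit99} S. Jitomirskaya. Metal-insulator transition for the almost Mathieu operator. \emph{Ann. of Math.}, 150:1159--1175, 1999.

\bibitem[JK16]{JK16} S. Jitomirskaya and I. Kachkovskiy. $L^2$-reducibility and localization for quasiperiodic operators. \emph{Math. Res. Lett.}, 23:431--444, 2016.

\bibitem[Kal17]{Kal17} O. Kallenberg. \emph{Random measures, theory and applications}. Springer, 2017.

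\bibitem[KM96]{KM96} D. Kleinbock and G. Margulis. Bounded orbits of nonquasiunipotent flows on homogeneous spaces. \emph{Amer. Math. Soc. Transl. Ser. 2}, 171:141--172, 1996.

\bibitem[KM99]{KM99} D. Kleinbock and G. Margulis. Logarithm laws for flows on homogeneous spaces. \emph{Invent. Math.}, 138:451--494, 1999.

\bibitem[MF86]{MF86} K. Machida and M. Fujita. Quantum energy spectra and one-dimensional quasiperiodic systems. \emph{Phys. Rev. B}, 34:7367--7370, 1986.

\bibitem[Mar00]{Mar00} J. Marklof. The $n$-point correlations between values of a linear form. \emph{Ergodic Theory Dynam. Systems}, 20:1127--1172, 2000.

\bibitem[Min96]{Min96} N. Minami. Local fluctuation of the spectrum of a multidimensional Anderson tight binding model. \emph{Comm. Math. Phys.}, 177:709--725, 1996.

\bibitem[Mol81]{Mol81} S. A. Molchanov. The local structure of the spectrum of the one-dimensional Schr\"odinger operator. \emph{Comm. Math. Phys.}, 78:429--446, 1981.

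\bibitem[Pui04]{Pui04} J. Puig. Cantor spectrum for the almost Mathieu operator. \emph{Comm. Math. Phys.}, 244:297--309, 2004.

\bibitem[Sie45]{Sie45} C. L. Siegel. A mean value theorem in geometry of numbers. \emph{Ann. of Math.}, 46:340--347, 1945.

\bibitem[Sin87]{Sin87} Ya. G. Sinai. Anderson localization for one-dimensional difference Schr\"odinger operator with quasiperiodic potential. \emph{J. Stat. Phys.}, 46:861--909, 1987.

\bibitem[Str11]{Str11} A. Str\"ombergsson. On the probability of a random lattice avoiding a large convex set. \emph{Proc. Lond. Math. Soc.}, 103:950--1006, 2011.

\bibitem[TIY04]{TIY04} Y. Takada, K. Ino, and M. Yamanaka. Statistics of spectra for critical quantum chaos in one-dimensional quasiperiodic systems. \emph{Phys. Rev. E}, 70:066203, 2004.

\bibitem[WXYZ23]{WXYZ23} J. Wang, X. Xu, J. You, and Q. Zhou. Absolute continuity of the integrated density of states in the localized regime. arXiv:2305.00457, 2023.

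\end{thebibliography}

\end{document}
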